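# An Asymptotically Optimal Algorithm for Submodular Secretary Problems on Matroids with Large Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the submodular matroid secretary problem when capacities are large. The constraint is the $k$-fold union of an arbitrary matroid, so the accepted elements must split into $k$ independent sets.

For monotone valuation functions, we give an efficient algorithm that obtains a $1-1/e-\tilde O(k^{-1/3})$ fraction of the optimum. The error depends on neither the rank nor the number of elements. The constant $1-1/e$ is optimal online, even with unlimited computation, and it also matches the best offline ratio for polynomially many queries. This limit was known for a cardinality constraint, while the best previous guarantee for general matroid unions was $1/e$.

We obtain the same limit for laminar and transversal matroids with large capacities, and for intersections of $p$ matroid unions when $k\gg\log(pr)$, where $r$ bounds the ranks of the underlying matroids. For non-monotone functions on a $k$-fold union, we obtain $1/e-o(1)$.

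## 1 Introduction

In the matroid secretary problem of Babaioff, Immorlica and Kleinberg [3], the elements of a matroid appear in random order. Each must be accepted or rejected on the spot, and the accepted set must stay independent. Ma, Tang and Wang [14] considered monotone submodular valuations. They showed that a *simulated greedy* algorithm is constant competitive on laminar matroids, on transversal matroids, and on intersections of a constant number of laminar matroids. General matroids were left open.

The worst case is now understood. Singla [17] proved the matroid secretary conjecture, and Huang [9] obtained the optimal fraction $1/e$ (see also [2]). Abdi, Banihashem, Hajiaghayi and Mittal [1] extended the fraction $1/e$ to monotone submodular functions on every matroid.

The barrier $1/e$ comes from constraints that admit only one element. In applications such as advertising, each constraint usually admits many. For a single cardinality constraint $k$, the optimal ratio tends to $1-1/e$ as $k$ grows [1]. We ask whether this holds for every matroid.

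Following Gujjar, Hua, Kleinberg and Qiu [7], we model large capacities by the $k$-fold union $\mathcal M^k$ of a matroid $\mathcal M$. For a partition or laminar matroid, this multiplies all capacities by $k$. For a graphic matroid, the feasible sets are the unions of $k$ forests.

Formally, an adversary fixes a matroid $\mathcal M$ on a set $U$ and a submodular function $f:2^U\to\mathbb R_{\ge0}$. The algorithm knows $|U|$ and $k$, and may query $f$ and $\mathcal M$ only on elements that have arrived. Let $O$ maximize $f$ over $\mathcal M^k$, and put $\mathrm{OPT}=f(O)$. An algorithm has *ratio* $\alpha$ if its output is always feasible and has expected value at least $\alpha\cdot\mathrm{OPT}$. This is the reciprocal of the convention in [14].

**Our contributions.** Our main result, Theorem 11, is an algorithm with ratio
$$1-\frac1e-O\!\left(\Big(\frac{\log^2k}{k}\Big)^{1/3}\right)$$
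for monotone $f$ and every matroid. It runs in expected polynomial time.

Already for a cardinality constraint $k$, no online algorithm has ratio above $1-(1-1/k)^k$ [1]. Hence the optimal ratio for $k$-fold unions tends to exactly $1-1/e$. Offline algorithms with polynomially many queries cannot beat this constant either [15].

We also treat intersections (Theorem 12), non-monotone functions (Theorem 13), and laminar and transversal matroids with arbitrary large capacities (Theorem 15). We do not claim that the error terms or the non-monotone constant are optimal.

The main difficulty is to avoid any dependence on the size of the matroid. Different flats may need prices on unrelated scales, and a few heavy elements may be missing from the sample. We use the simulated greedy algorithm to split the input in two. The elements that would improve the sample's greedy solution are so sparse that nearly all their value can be accepted with $o(k)$ copies of $\mathcal M$. Every other element receives an upper bound on its marginal value, which sets the scale of its price.

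**Related work.** For linear valuations, Kleinberg [12] obtained ratio $1-O(1/\sqrt k)$ under a cardinality constraint. Gujjar et al. [7] obtained $1-O(\sqrt{\log|U|/k})$ for $k$-fold unions. Kesselheim et al. [10] treated packing programs with large capacities, and Kesselheim and Tönnis [11] studied submodular versions. Feldman and Zenklusen [6] reduced the submodular matroid secretary problem to the linear one, losing a constant factor.

Several of our tools come from earlier work.

- The simulated greedy process is from [14], following [4, 13].
- Exponential prices that decay with time, the deletion argument in Lemma 9, and the attenuation in Section 4.2 were used in [1] for a cardinality constraint.
- Our levels are an integer version of the principal partition, used online as "water levels" in [8].
- Randomly shifted chains of minors appear in [5].
- Huang's algorithm [9] is used as a black box.

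**Structure.** Section 2 gives preliminaries and analyzes the improving elements. Section 3 describes prices on a matroid. Section 4 proves the main theorem and two extensions. Section 5 covers laminar and transversal matroids, and Section 6 concludes.

## 2 Preliminaries

We give the elements independent uniform arrival times in $[0,1]$. The algorithm can generate these by sorting $|U|$ uniform numbers. Ties are broken by a fixed order on $U$, and loops are discarded. For weights $c_e$, we write $c(S)=\sum_{e\in S}c_e$.

### 2.1 Matroids

Let $\mathcal M$ be a loopless matroid on $W$ with rank function $r$. For $m\ge1$, the sets that can be partitioned into $m$ independent sets form a matroid $\mathcal M^m$. For $A\subseteq W$ and every integer $m$, define
$$n_m(A)=\max_{X\subseteq W}\big(|A\cap X|-m\,r(X)\big).\tag{1}$$
The matroid union theorem says that, for $m\geq 1$, the rank of $A$ in $\mathcal M^m$ is $|A|-n_m(A)$. This rank can be computed in polynomial time [16, Chapter 42].

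**Lemma 1.** *For each $m$, the maximum in (1) has a unique largest maximizer $F_m$. We have $F_{m+1}\subseteq F_m$, with $F_m=W$ for $m\le0$ and $F_m=\emptyset$ for $m>|A|$. Define the* level *of $e\in W$ as $\ell_A(e)=\max\{m:e\in F_m\}$. Then:*

*(a) For $e\notin A$, the difference $n_m(A+e)-n_m(A)$ is $1$ if $\ell_A(e)\ge m$, and $0$ otherwise.*

*(b) $r(F_m)\le n_{m-1}(A)-n_m(A)$.*

*(c) If $m\ge1$ and $A\in\mathcal M^m$, then $r(F_m)\le|A|/m$.*

*Proof.* Put $g_m(X)=|A\cap X|-m\,r(X)$. The descriptions of $F_m$ for $m\le0$ and $m>|A|$ are immediate. For $m\ge0$, the function $g_m$ is supermodular, so its maximizers are closed under union. With $X=F_m$ and $Y=F_{m+1}$,
$$g_m(X\cup Y)-g_m(X)\ge g_m(Y)-g_m(X\cap Y)\ge g_{m+1}(Y)-g_{m+1}(X\cap Y)\ge0.$$
Hence $Y\subseteq X$.

Adding $e$ to $A$ raises the maximum exactly when some maximizer contains $e$, which gives (a). Part (b) follows from $n_{m-1}(A)\ge g_{m-1}(F_m)$. Part (c) follows from $g_m(F_m)=0$. ∎

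By (a), the level of a new element can be computed from queries on $A+e$. Also, if each element of $A$ had level below $m$ when it was added, then $A\in\mathcal M^m$.

### 2.2 Submodular functions

Write $f_S(X)=f(S\cup X)-f(S)$. List a set $X$ in any order, and let $c_e$ be the marginal value of $e$ with respect to its predecessors. Submodularity gives
$$f(S)\ge f(\emptyset)+c(S)\quad\text{for all }S\subseteq X,\quad\text{with equality for }S=X.\tag{2}$$
The next lemma is standard.

**Lemma 2.** *Let $f$ be non-negative and submodular, and let $a\ge b$. Suppose a random set $S$ contains each element of $B$ with probability at least $a$, and each other element with probability at most $b$. Then $\mathbb E[f(S)]\ge(a-b)f(B)$.*

*Proof.* Apply (2) to $U$, listed by non-increasing $p_e=\Pr[e\in S]$. Taking expectations gives $\mathbb E[f(S)]\ge\int_0^1f(\{e:p_e\ge y\})\,dy$. For $y\in(b,a]$, the set in the integrand is $B$. ∎

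### 2.3 The simulated greedy algorithm

Let $H$ be the set of elements that arrive by time $\eta$. Consider the following process.

> **SIMULATE.** Start with $M=N=\emptyset$. Call $e\notin M\cup N$ *admissible* if $M+e$ is independent in $\mathcal M$ and $f_M(e)>0$. While an admissible element exists:
> 1. *Examine* the admissible element $e$ with the largest $f_M(e)$, and set $w(e)=f_M(e)$.
> 2. Add $e$ to $M$ if $e\in H$, and to $N$ otherwise.

Note that the process uses $\mathcal M$, not $\mathcal M^k$. The weights are non-increasing in the order of examination, and $w(M)\le f(M)\le\mathrm{OPT}$.

Elements of $N$ affect neither marginals nor admissibility. Thus $M$ is the greedy solution on $H$. An element $e\notin H$ lies in $N$ exactly when greedy on $H+e$ picks it, and $w(e)$ is its marginal value at that step. The online algorithm can therefore recognize these *improving* elements and compute their weights.

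Let $m_1,m_2,\dots$ be the elements of $M$ in order, and put $R=U\setminus(H\cup N)$. For $e\in R$, let $\tau(e)=w(m_i)$ for the first $i$ such that $\{m_1,\dots,m_i\}$ spans $e$. Put $\tau(e)=0$ if there is no such $i$. Since $e$ was never examined,
$$f_M(e)\le\tau(e)\qquad(e\in R).\tag{3}$$

Call values $c_e$ *predictable* if $c_e$ is determined when $e$ is examined, before its arrival time is inspected. That time is independent of the process so far, so predictable values satisfy
$$\mathbb E[c(M)]=\eta\,\mathbb E[c(M\cup N)].\tag{4}$$

We now show that the improving elements almost fit into a few independent sets.

**Lemma 3.** *Let $d\ge1$ be an integer and $j=d\lceil2/\eta\rceil$. Let $N^*$ be the maximum-weight subset of $N$ independent in $\mathcal M^j$. Then*
$$\mathbb E[w(N)]\le\mathrm{OPT}/\eta\qquad\text{and}\qquad\mathbb E[w(N\setminus N^*)]\le2^{-d}\,\mathrm{OPT}/\eta.$$

*Proof.* Put $b=\lceil2/\eta\rceil$ and $X_0=M\cup N$. By (4), $\mathbb E[w(X_0)]\le\mathrm{OPT}/\eta$.

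Scan $X_i$ in the order of examination, and keep an element whenever the kept set stays in $\mathcal M^b$. Let $X_{i+1}$ be the set of discarded elements. Membership in each $X_i$ is predictable.

Fix a prefix $P$ of the examination order, and let $K$ be the set kept from $X_i\cap P$. By Lemma 1(a), every element of $X_{i+1}\cap P$ has level at least $b$ with respect to $K$. By Lemma 1(c), these elements have rank at most $|K|/b$. Since $M$ is independent,
$$|M\cap X_{i+1}\cap P|\le|X_i\cap P|/b.$$
This holds for every prefix, and the weights are non-increasing. Hence $w(M\cap X_{i+1})\le w(X_i)/b$. Applying (4),
$$\mathbb E[w(X_{i+1})]=\frac{\mathbb E[w(M\cap X_{i+1})]}{\eta}\le\frac{\mathbb E[w(X_i)]}{2}.$$
Finally, $N\setminus X_d\in\mathcal M^{j}$, so $w(N\setminus N^*)\le w(X_d)$. ∎

To accept $N^*$ online, we use the following result.

**Theorem 4** (Huang [9]). *Let $q\in[1/e,1]$. There is an online algorithm for weighted matroids, with independent uniform arrival times in $[0,1]$, that has the following properties. It accepts nothing before time $q$, and its output is independent. It accepts each element of the greedy optimum with probability $q\ln(1/q)$. It queries only arrived elements and runs in expected polynomial time.*

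**Lemma 5** (The reserve). *Let $0<\delta<1$ and $J=j\lceil\delta^{-1}\ln(1/\delta)\rceil$. An online algorithm can select a set $Q\subseteq N$ with $Q\in\mathcal M^J$ such that*
$$\Pr[e\in Q\mid H]\ge1-2\delta\qquad\text{for every }e\in N^*.$$

*Proof.* Given $H$, the set $N$ and its weights are fixed. Rescale the arrival times of its elements to $[0,1]$, and let $n=\lceil\delta^{-1}\ln(1/\delta)\rceil$.

For $i=1,\dots,n$, run a copy of Theorem 4 with $q=e^{-\delta}$ for the matroid $\mathcal M^j$. Give it the elements of $N$ that arrive by time $e^{-(i-1)\delta}$, with this horizon rescaled to $1$. Let $Q$ be the union of the outputs.

Copy $i$ accepts only in the interval $(e^{-i\delta},e^{-(i-1)\delta}]$, so the outputs are disjoint. An element of $N^*$ belongs to the greedy optimum of every subset of $N$ that contains it. Copy $i$ therefore accepts it with probability $\delta e^{-i\delta}$. The total probability is
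$$\frac{\delta}{e^\delta-1}(1-e^{-n\delta})\ge(1-\delta/2)(1-\delta)\ge1-2\delta.\qquad∎$$

## 3 A simple price process

This section is deterministic. Fix $\varepsilon>0$ and put $\beta=1+\varepsilon$. For a loopless matroid on $W$, define
$$\Phi(A)=\Big(1-\frac1\beta\Big)\sum_{m\in\mathbb Z}\beta^m\,n_m(A).$$
The series converges, because $n_m(A)=0$ for $m>|A|$ and $n_m(A)=|A|+|m|\,r(W)$ for $m\le0$.

We think of $\beta^{\ell_A(e)}$ as the price of $e$. The next proposition says that $\Phi$ records the prices paid so far, and that it bounds the total price of any nearly feasible set.

**Proposition 6.**

*(a) $\Phi(A)\ge0$ and $\Phi(\emptyset)=r(W)/\varepsilon$.*

*(b) $\Phi(A+e)-\Phi(A)=\beta^{\ell_A(e)}$ for $e\notin A$.*

*(c) Suppose $|B\cap X|\le k(r(X)+a)$ for all $X\subseteq W$. Then, for every $\gamma>0$,*
$$\sum_{e\in B\cap W}\min\{\beta^{\ell_A(e)},\gamma\}\le\varepsilon k\,\Phi(A)+ka\gamma.$$

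*Proof.* Part (a) follows from $\sum_{i\ge1}i\beta^{-i}=\beta/(\beta-1)^2$. Part (b) follows from Lemma 1(a).

For (c), the left side equals
$$\int_0^\gamma\big|\{e\in B\cap W:\beta^{\ell_A(e)}>y\}\big|\,dy.$$
For $y\in[\beta^{m-1},\beta^m)$, the set in the integrand is $B\cap F_m$. By the hypothesis and Lemma 1(b), the integral is at most
$$ka\gamma+k\Big(1-\frac1\beta\Big)\sum_m\beta^m\big(n_{m-1}(A)-n_m(A)\big)=ka\gamma+k(\beta-1)\Phi(A).\qquad∎$$

## 4 Matroid unions

Fix $0<\varepsilon<1/10$, and set
$$\beta=1+\varepsilon,\quad\kappa=\varepsilon k,\quad T=1-3\varepsilon,\quad L=\lceil1/\varepsilon\rceil,\quad\Gamma=k/\varepsilon,\quad h(t)=e^{t-T}.$$
In Lemma 3, take $d=\lceil\log_2(1/(\varepsilon\eta))\rceil$, so that $\mathbb E[w(N\setminus N^*)]\le\varepsilon\,\mathrm{OPT}$. We require
$$J\le\varepsilon k\qquad\text{and}\qquad1+\frac2\varepsilon\ln\frac{\Gamma^L}{\varepsilon^2}\le\varepsilon k.\tag{5}$$

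Until Section 4.2, $f$ is monotone and $\eta=\delta=\varepsilon$. Take $\varepsilon=C(\ln^2k/k)^{1/3}$. Both left sides in (5) are then $O(\varepsilon^{-2}\log^2k)$, so (5) holds for a large constant $C$. If $k$ is too small for $\varepsilon<1/10$, our guarantee is vacuous.

**Layers.** Draw $u$ uniformly from $\{0,\dots,L-1\}$, and put $\theta_s=\Gamma^{u+sL}$ for $s\in\mathbb Z$. Define
$$M_s=\{e\in M:w(e)\ge\theta_s\},\qquad W_s=\{e\in R:\theta_s\le\tau(e)<\theta_{s+1}\}.$$
Each element of $W_s$ is spanned by $M_s$ but not by $M_{s+1}$.

Let $\mathcal L_s$ be the contraction $\mathcal M/M_{s+1}$ restricted to $W_s$. It is loopless and has rank at most $|M_s\setminus M_{s+1}|$. Since $M_{s+1}$ spans all higher layers, a union of independent sets of the matroids $\mathcal L_s$ is independent in $\mathcal M$.

**Prices.** Rescale the time after the sample to $[0,1]$. Let $A$ be the set of elements accepted from $R$ so far. The price of $e\in W_s$ at time $t$ is
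$$\pi_t(e)=\varepsilon^2\theta_s\,e^{-\kappa t}\,\beta^{\ell},$$
where $\ell$ is the level of $e$ with respect to $A\cap W_s$ in $\mathcal L_s$. Elements outside the layers have price $0$.

> **ONLINE.**
> 1. Reject the sample $H$. Compute $M$, draw $u$, and set $V=M$ and $A=\emptyset$.
> 2. Pass every arriving element of $N$ to the reserve of Lemma 5. Accept it if the reserve puts it in $Q$.
> 3. In addition, when any element $e$ arrives at a time $t\le T$, test whether $h(t)f_V(e)>\pi_t(e)$. If so, add $e$ to $V$. If moreover $e\in R$, accept $e$ and add it to $A$.

The output is $A\cup Q$. The *virtual set* $V$ is used only to compute marginal values, and it does not depend on the reserve's decisions. Write $V_t$ for its value at time $t$. By (3), an element of $R$ with $\tau(e)=0$ never passes the test.

**Roadmap.** Lemma 7 shows that the prices enforce feasibility. Lemma 8 bounds the total price of most of the optimum. Lemma 9 uses this bound to show that the virtual set is valuable. Finally, Lemma 10 shows that little is lost by accepting $Q$ in place of $M\cup N$.

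**Lemma 7.** *We always have $A\cup Q\in\mathcal M^k$.*

*Proof.* Suppose $e\in W_s$ is accepted at level $\ell$. By (3), $\pi_t(e)<\tau(e)<\Gamma^L\theta_s$. Hence
$$\ell\ln\beta<\kappa T+\ln(\Gamma^L/\varepsilon^2).$$
Using $\ln\beta\ge\varepsilon/(1+\varepsilon)$ and (5), we get
$$\ell<(1+\varepsilon)kT+\varepsilon k-1\le(1-\varepsilon)k-1.$$
So each $A\cap W_s$ splits into $\lfloor(1-\varepsilon)k\rfloor$ independent sets of $\mathcal L_s$. Combining these across layers splits $A$ into that many independent sets of $\mathcal M$. The set $Q$ needs at most $J\le\varepsilon k$ more. ∎

Let $\Phi_s$ be the potential of Section 3 for $\mathcal L_s$, and put
$$\Psi_t=e^{-\kappa t}\sum_s\varepsilon^2\theta_s\,\Phi_s(A\cap W_s).$$
By Proposition 6(b), $\Psi$ jumps by exactly $\pi_t(e)$ when $e$ joins $V$. By Proposition 6(a),
$$\Psi_0\le\varepsilon\sum_s\theta_s|M_s\setminus M_{s+1}|\le\varepsilon\,\mathrm{OPT}.\tag{6}$$

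Obtain $O'$ from $O\setminus H$ by deleting, for every $s$, each element of $W_s$ with $\tau(e)\ge\theta_{s+1}/\Gamma$. Given $H$, the random shift $u$ deletes any fixed element with probability at most $1/L$. Therefore
$$\Pr[o\in O']\ge1-2\varepsilon\qquad(o\in O).\tag{7}$$

**Lemma 8.** *At every time $t\le T$,*
$$\sum_{o\in O'\cap R}\min\{\pi_t(o),\tau(o)\}\le\kappa\Psi_t+2\varepsilon\,\mathrm{OPT}.$$

*Proof.* For $X\subseteq W_s$, we have
$$|O'\cap X|\le k\,r_{\mathcal M}(X)\le k\big(r_{\mathcal L_s}(X)+|M_{s+1}|\big).$$
Also, $\tau(o)<\theta_{s+1}/\Gamma$ on $O'\cap W_s$. Apply Proposition 6(c) in each layer, scaled by $\varepsilon^2\theta_se^{-\kappa t}$. The sum is then at most
$$\kappa\Psi_t+\frac k\Gamma\sum_s\theta_{s+1}|M_{s+1}|.$$
Each $e\in M$ contributes $\sum_{s:\theta_s\le w(e)}\theta_s\le2w(e)$ to the last sum. Since $k/\Gamma=\varepsilon$ and $w(M)\le\mathrm{OPT}$, the lemma follows. ∎

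**Lemma 9.** *We have*
$$\mathbb E[f(V_T)]\ge\int_0^Th(t)\,\mathbb E[f(O'\cup V_t)]\,dt-3\varepsilon\,\mathrm{OPT}.$$

*Proof.* Condition on $H$ and $u$, which fixes $O'$. Define the *score* of $o\notin V_t$ as
$$z_o(t)=\max\{0,\;h(t)f_{V_t}(o)-\pi_t(o)\},$$
and put $z_o(t)=0$ for $o\in V_t$.

For $o\in N$, we have $h(t)f_{V_t}(o)\le z_o(t)$. For $o\in R$, inequality (3) gives $h(t)f_{V_t}(o)\le z_o(t)+\min\{\pi_t(o),\tau(o)\}$. Submodularity and Lemma 8 yield
$$h(t)f(O'\cup V_t)\le h(t)f(V_t)+\kappa\Psi_t+\sum_{o\in O'}z_o(t)+2\varepsilon\,\mathrm{OPT}.\tag{8}$$

Now consider $D_t=h(t)f(V_t)-\Psi_t$. Between arrivals, its derivative is $h(t)f(V_t)+\kappa\Psi_t$. When an element joins $V$, it jumps by that element's score, which is positive. Let $\Delta_o$ be the jump caused by $o$, or $0$ if $o$ never joins $V$. We claim that
$$\mathbb E[\Delta_o]\ge\int_0^T\mathbb E[z_o(t)]\,dt.\tag{9}$$

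To see this, fix the arrival times of all other elements. Let $z_o^-(t)$ be the score of $o$ in the run in which $o$ never arrives. If $o$ arrives at time $t\le T$, then $\Delta_o=z^-_o(t)$. So the conditional expectation of $\Delta_o$ is $\int_0^Tz_o^-(t)\,dt$.

In the actual run at time $t$, there are two cases. If $o\in V_t$, its score is $0$. Otherwise, $V$ and $A$ are the same as in the run without $o$. In both cases $z_o(t)\le z_o^-(t)$, which proves (9).

Combining (8) and (9),
$$\mathbb E[D_T-D_0]\ge\int_0^Th(t)\,\mathbb E[f(O'\cup V_t)]\,dt-2\varepsilon\,\mathrm{OPT}.$$
Finally, $D_T\le f(V_T)$, and $D_0\ge-\varepsilon\,\mathrm{OPT}$ by (6). ∎

Lemmas 7–9 do not use monotonicity.

**Lemma 10.** $\mathbb E[f(A\cup Q)]\ge(1-3\varepsilon)\,\mathbb E[f(V_T)]-\varepsilon\,\mathrm{OPT}$.

*Proof.* Put $X=M\cup N$. For $e\in X$, let $c_e$ be its marginal value with respect to all elements examined before it. These values are predictable and are determined by $H$. They satisfy $0\le c_e\le w(e)$. By submodularity and (2),
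$$f(A\cup X)-f(A\cup Q)\le f(X)-f(Q)\le c(M)+w(N\setminus N^*)+c(N^*\setminus Q).$$
By (4), Lemma 3 and Lemma 5, the three terms have expectations at most $\varepsilon\,\mathbb E[c(X)]$, $\varepsilon\,\mathrm{OPT}$ and $2\varepsilon\,\mathbb E[c(X)]$, respectively. The lemma follows from $c(X)\le f(A\cup X)$ and $V_T\subseteq A\cup X$. ∎

By monotonicity, (7) and Lemma 2, we have $\mathbb E[f(O'\cup V_t)]\ge(1-2\varepsilon)\mathrm{OPT}$. Also, $\int_0^Th(t)\,dt=1-e^{-T}\ge1-1/e-3\varepsilon$. Lemmas 9 and 10 now give
$$\mathbb E[f(A\cup Q)]\ge(1-1/e-12\varepsilon)\,\mathrm{OPT}.$$
Each step of the algorithm is a greedy computation, a matroid union computation, or a call to Theorem 4. We have proved our main result.

**Theorem 11.** *For every matroid $\mathcal M$, the monotone submodular secretary problem on $\mathcal M^k$ has an expected polynomial-time algorithm with ratio $1-1/e-O((\log^2k/k)^{1/3})$.*

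### 4.1 The intersection of several matroids

**Theorem 12.** *Let $\mathcal M_1,\dots,\mathcal M_p$ be matroids whose ranks are at most a known number $r$. The monotone submodular secretary problem on $\mathcal M_1^k\cap\dots\cap\mathcal M_p^k$ has an expected polynomial-time algorithm with ratio*
$$1-\frac1e-O\!\left(\Big(\frac{\log^2k}{k}\Big)^{1/3}+\Big(\frac{\log(pr)}{k}\Big)^{1/2}\right).$$

*Proof.* Discard every element that is a loop of some $\mathcal M_i$. Run SIMULATE and the reserve for the uniform matroid of rank one. Then $|Q|\le J$, and $\tau(e)=w(M)\le\mathrm{OPT}$ for all $e\in R$.

Use no layers. Put $\sigma=\varepsilon^2w(M)/(pr)$ and define
$$\pi_t(e)=\sigma e^{-\kappa t}\sum_{i=1}^p\beta^{\ell^i_A(e)}\quad(e\in R),\qquad\Psi_t=\sigma e^{-\kappa t}\sum_{i=1}^p\Phi_i(A),$$
where $\ell^i$ and $\Phi_i$ refer to $\mathcal M_i$ restricted to $R$.

Inequality (6) holds by Proposition 6(a). Lemma 8 holds with $O'=O\setminus H$, by Proposition 6(c) with $a=0$ and $\gamma\to\infty$. Lemmas 9 and 10 follow as before.

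If $M$ is empty, then $A$ is empty. Otherwise, every element added to $A$ satisfies $\beta^{\ell^i_A(e)}<e^{\kappa T}pr/\varepsilon^2$ for each $i$. So the proof of Lemma 7 applies with $pr$ in place of $\Gamma^L$ in (5). Those conditions hold when $\varepsilon$ is a large constant times the stated error. ∎

### 4.2 The non-monotone case

**Theorem 13.** *For every matroid $\mathcal M$ and every non-negative submodular $f$, the secretary problem on $\mathcal M^k$ has an algorithm with ratio $1/e-O((\log^2k/k)^{1/6})$.*

*Proof.* Take $\eta=\varepsilon^2$ and $\delta=\varepsilon^3$. Then $J=O(\varepsilon^{-5}\log^2(1/\varepsilon))$, and (5) holds for $\varepsilon=C(\ln^2k/k)^{1/6}$. We change ONLINE in three ways.

1. Step 3 starts at time $\varepsilon$, and $(\varepsilon,1]$ is rescaled to $[0,1]$. Initially $V=Z$, where $Z$ consists of the elements of $M\cup N$ that arrive by time $\varepsilon$. We exclude from $O'$ all elements that arrive by that time.
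2. We use the attenuation of [1]. Let $\lambda_e(t)$ be the measure of the times $t'\le t$ at which $h(t')f_{V_{t'}}(e)>\pi_{t'}(e)$. An element that arrives at time $t$ and passes the test is treated as in step 3 with probability $\exp(-\lambda_e(t))$. Otherwise, step 3 ignores it.
3. The reserve still runs on all of $N$, but an element of $Q$ is accepted only if it belongs to $Z$ or joins $V$.

The output is $S=A\cup(Q\cap V_T)$. It is feasible by Lemma 7.

*The virtual value.* Condition on $u$ and on the arrivals up to time $\varepsilon$. For a later element $o$, fix the times and coins of all other elements, and let $\lambda^-_o$ refer to the run without $o$. The derivative of $\lambda_o^-$ is the indicator that $o$ passes the test. Therefore
$$\Pr[o\in V_t]=1-\exp(-\lambda_o^-(t))\le1-e^{-t}.$$
Both sides of (9) now equal $\int_0^T\exp(-\lambda_o^-(t))\,z_o^-(t)\,dt$, so Lemma 9 remains valid.

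Under the first conditioning, Lemma 2 with $B=O'\cup Z$ gives
$$\mathbb E[f(O'\cup V_t)]\ge e^{-t}f(O'\cup Z).$$
Each element belongs to $Z$ with probability at most $\varepsilon$. By (7) and Lemma 2 again, $\mathbb E[f(O'\cup Z)]\ge(1-3\varepsilon)\mathrm{OPT}$. Hence
$$\mathbb E[f(V_T)]\ge\big((1-3\varepsilon)Te^{-T}-3\varepsilon\big)\mathrm{OPT}.\tag{10}$$

*The real value.* List $Z$ in the order of examination, followed by $V_T\setminus Z$ in the order of arrival. Let $c_e$ be the marginal values in this order. For $e\in N\cap V_T$, the predecessors of $e$ include all elements of $M$ examined before $e$, so $c_e\le w(e)$. By (2),
$$f(S)\ge f(V_T)-c(M)-w(N\setminus Q).$$
Lemmas 3 and 5 give $\mathbb E[w(N\setminus Q)]\le(\varepsilon+2\delta/\eta)\mathrm{OPT}=3\varepsilon\,\mathrm{OPT}$.

To bound $c(M)$, give each examined element its marginal value with respect to the previously examined elements of $Z$. This value is predictable, and it equals $c_e$ on $Z$. The element then joins $M$ with probability $\varepsilon^2$ and joins $Z$ with probability $\varepsilon$. Thus
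$$\mathbb E[c(M)]=\varepsilon\,\mathbb E[c(Z)]\le\varepsilon\,\mathbb E[f(Z)]\le\varepsilon\,\mathbb E[f(V_T)].$$
The last inequality holds because step 3 adds only elements with positive marginal value.

So $\mathbb E[f(S)]\ge(1-\varepsilon)\mathbb E[f(V_T)]-3\varepsilon\,\mathrm{OPT}$. By (10), this is at least $(1/e-9\varepsilon)\mathrm{OPT}$. ∎

## 5 Laminar and transversal matroids

We return to the two classes studied in [14]. Their capacities need not have a common divisor, so we approximate them by unions.

**Lemma 14.** *Suppose a set $O$ satisfies $(1-\gamma)|X|\le k\,r_{\mathcal M}(X)$ for all $X\subseteq O$. Then some set in $\mathcal M^k$ has value at least $(1-\gamma)f(O)$.*

*Proof.* By the matroid union theorem, the vector $(1-\gamma)\mathbf 1_O$ satisfies all rank inequalities of $\mathcal M^k$. By Edmonds' description of the matroid polytope [16, Chapter 40], it is the vector of marginals of a random set in $\mathcal M^k$. Apply Lemma 2. ∎

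A *laminar* constraint requires $|I\cap B|\le\mu(B)$ for each set $B$ of a laminar family. A *transversal* constraint with capacities requires that the elements of $I$ can be assigned to neighbours in a bipartite graph, with at most $\mu(v)$ elements assigned to each right node $v$. An arriving element reveals its sets or its neighbours, together with their capacities.

**Theorem 15.** *Consider a laminar or transversal constraint in which every capacity is at least a known number $K$. The monotone submodular secretary problem has an algorithm with ratio $1-1/e-\tilde O(K^{-1/4})$.*

*Proof.* Let $k=\lfloor K^{3/4}\rfloor$ and $\gamma=k/K$. Let $\mathcal M$ be the matroid of the same kind with capacities $\mu'=\lfloor\mu/k\rfloor$. Every set in $\mathcal M^k$ is feasible, and $k\mu'\ge(1-\gamma)\mu$. We verify the hypothesis of Lemma 14 for any feasible set $X$.

In the laminar case, let $I$ be a basis of $X$ in $\mathcal M$. The maximal sets $B$ with $|I\cap B|=\mu'(B)$ are disjoint and cover $X\setminus I$. Each satisfies $(1-\gamma)|X\cap B|\le k|I\cap B|$. Hence $(1-\gamma)|X|\le k|I|$.

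In the transversal case, the deficiency form of Hall's theorem gives a set $Y\subseteq X$ with
$$r_{\mathcal M}(X)=|X\setminus Y|+\mu'(\partial Y),$$
where $\partial Y$ is the set of neighbours of $Y$. Feasibility gives $|Y|\le\mu(\partial Y)$, and the required inequality follows.

Now apply Lemma 14 and run the algorithm of Theorem 11 on $\mathcal M^k$. ∎

## 6 Conclusion

The optimal ratio for the monotone submodular secretary problem on $k$-fold matroid unions tends to $1-1/e$, and the convergence is uniform over all matroids. With large capacities, irrevocable decisions in random order cost asymptotically nothing in the worst case, compared with efficient offline optimization.

Three questions remain. First, we do not know the best rate of convergence. For a cardinality constraint, an error of $\tilde O(k^{-1/2})$ is attainable [1]. Second, Theorem 12 depends logarithmically on the ranks, and we do not know whether this is necessary, even for two matroids. Third, the optimal non-monotone constant is open. Under a cardinality constraint, its limiting value lies strictly between $1/e$ and $1/2$ [1].
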